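\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ff}{\mathsf f}
\newcommand{\ww}{\mathsf w}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Sharp relaxation to the pure phases of the Potts model on $\Z^2$,
including the first-order transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Observe the $q$-state Potts model on $\Z^2$ in a window of size $r$, at distance
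$n$ from an arbitrary boundary condition. We prove that the largest possible
total variation distance to the mixtures of pure phases is of order exactly
$\min\{1,r/\sqrt n\}$, for all $1\le r\le n$. This holds whenever several phases
coexist: for $\beta>\beta_c(q)$, and also for $\beta=\beta_c(q)$ when $q>4$. The
same is true for the critical random-cluster model with any real $q>4$. The
proof of the upper bound uses neither Ornstein--Zernike theory nor the
macroscopic shape of the interfaces.
\end{abstract}

\section{Introduction}

\subsection{History of the problem}

A Gibbs state describes what is seen in a fixed window when the boundary of the
system recedes to infinity. In two dimensions the interfaces created by a
boundary condition are rough, so one expects the window to miss them and to show
a pure phase. Aizenman~\cite{Aiz} and Higuchi~\cite{Hig} confirmed this for the
Ising model. Dobrushin and Shlosman~\cite{DS} did so for a large class of models
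at very low temperature.

Coquille and Velenik~\cite{CV} made the Ising result quantitative. In a window
of size $n^\xi$, at distance $n$ from the boundary, they obtained an error
$O(n^{-\delta})$ for every $\delta<\frac12-\xi$. They proved a lower bound of
order $n^{-1/2}$, and remarked that their estimate could be made optimal with
more care. Coquille, Duminil-Copin, Ioffe and Velenik~\cite{CDIV} then classified
the Gibbs states of the Potts model for all $\beta>\beta_c(q)=\log(1+\sqrt q)$.
Their finite-volume theorem gives an error $O(n^{-1/2+14\ep})$ in a window of
size $n^\ep$, for small $\ep$. Both proofs reduce the interfaces near the window
to a line or a tripod, and then apply Ornstein--Zernike theory, which for the
Potts model is due to Campanino, Ioffe and Velenik~\cite{CIV}.

For $q>4$ the transition is discontinuous~\cite{DGHMT}, and at $\beta_c$ a
disordered phase coexists with the $q$ ordered ones. Glazman and
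Manolescu~\cite{GM} proved that there are no other extremal states, and obtained
the analogous result for the random-cluster model. Their argument gives no rate.
Dober, Glazman and Ott~\cite{DGO1,DGO2} found the scaling limits of the
interfaces at this point for two Dobrushin boundary conditions. We know of no
earlier rate at the transition, valid for all $q>4$ and all boundary conditions.

\subsection{Statement of the results}

Let $\Lambda_n=[-n,n]^2\cap\Z^2$. For a finite $\Lambda\subset\Z^2$ and
$\sigma\in\{1,\dots,q\}^{\Z^2}$, the Potts measure $\PP^\sigma_\Lambda$ is
carried by the configurations $\eta$ equal to $\sigma$ outside $\Lambda$, and
\[
\PP^\sigma_\Lambda(\eta)\ \propto\
\exp\Bigl(\beta\sum_{x\sim y,\ \{x,y\}\cap\Lambda\ne\varnothing}
\mathbf 1_{\eta_x=\eta_y}\Bigr).
\]
Write $\PP^{(i)}_\Lambda$ for the measure with constant boundary condition
$i\in\{1,\dots,q\}$, and $\PP^{(0)}_\Lambda$ for the free one. Their
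infinite-volume limits $\PP^{(0)},\dots,\PP^{(q)}$ are translation invariant.
Let $\|\cdot\|_r$ be the total variation distance between marginals on
$\Lambda_r$, and set
\[
\delta(n,r)=\sup_{\Lambda\supset\Lambda_n}\ \sup_\sigma\ \min_\alpha\
\Bigl\|\PP^\sigma_\Lambda-\sum_{i=0}^q\alpha_i\PP^{(i)}\Bigr\|_r ,
\]
where $\alpha$ runs over probability vectors.

\begin{theorem}\label{thm:potts}
Let $q\ge2$ be an integer. Assume that $\beta>\beta_c(q)$, or that $q>4$ and
$\beta=\beta_c(q)$. There exist $c,C>0$ such that, for all integers
$1\le r\le n$,
\begin{equation}\label{eq:main}
c\min\Bigl\{1,\frac r{\sqrt n}\Bigr\}\ \le\ \delta(n,r)\ \le\
C\min\Bigl\{1,\frac r{\sqrt n}\Bigr\}.
\end{equation}
In the upper bound, $\alpha$ can be chosen independently of $r$, and with
$\alpha_0=0$ when $\beta>\beta_c(q)$.
\end{theorem}

For all other values of $(q,\beta)$ the Gibbs state is unique~\cite{BD,DST}, so
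the theorem covers the whole coexistence region. For $\beta>\beta_c$ it replaces
the exponent $-\frac12+14\ep$ of~\cite{CDIV} by the exact one, $-\frac12+\ep$,
for every $\ep\in[0,\frac12]$. Letting $n\to\infty$ in the DLR equations
recovers the classifications of Potts Gibbs states in~\cite{CDIV,GM}. The
theorem also identifies the scale on which they remain valid.

\begin{corollary}
Under the same assumptions, $\delta(n,r_n)\to0$ if and only if $r_n=o(\sqrt n)$.
\end{corollary}

There is a parallel statement for the random-cluster model, whose free and wired
infinite-volume measures we denote by $\phi^\ff$ and $\phi^\ww$.

\begin{theorem}\label{thm:fk}
Let $q>4$ be real and $p=\sqrt q/(1+\sqrt q)$. Then~\eqref{eq:main} holds with
$\delta(n,r)$ replaced by
\[
\sup_{G,\xi}\ \min_{\alpha\in[0,1]}
\bigl\|\phi_G^\xi-\alpha\phi^\ww-(1-\alpha)\phi^\ff\bigr\|_r .
\]
Here $G$ runs over the finite subgraphs of $\Z^2$ containing all edges of
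$\Lambda_n$, and $\phi_G^\xi$ is the random-cluster measure on $G$ with an
arbitrary boundary condition $\xi$.
\end{theorem}

Both upper bounds come from one estimate: the interface $\Gamma$ attached to the
boundary visits a given central point with probability $O(n^{-1/2})$. We first
show that $\Gamma$ has length $O(n)$. At $\beta_c$ this needs a separate
argument, because the known exponential decay controls the diameters of clusters
and not their perimeters. We then observe $\Gamma$ through nested squares whose
centers follow an \emph{independent} random walk. In a positive fraction of the
annuli between these squares, $\Gamma$ can be rerouted so that everything inside
moves by one step. Given the picture seen from the moving squares, these steps
are exactly independent. The position of the central part of $\Gamma$ is thus
spread over an area of order $n$, of which $\Gamma$ occupies only $O(\sqrt n)$.

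Several ingredients have precedents. Surgery on interfaces appears
in~\cite{DS}, and the search for squares that meet the interfaces at boundedly
many points in~\cite{CDIV}. Building a large displacement from many small ones
is the Mermin--Wagner mechanism; see~\cite{Pfi}. Decorated contours with
nonnegative weights are a low-temperature technique; see~\cite[Section~3]{IST}.
The lower bounds follow the test-function argument of~\cite{CV}. They use the
invariance principles of~\cite{CIV} and, at $\beta_c$, of the
preprint~\cite{DGO1}. The upper bounds use neither.

\subsection{Open problems}

\noindent$\blacktriangleright$ \textit{The constants.} We do not determine
whether $\sqrt n\,\delta(n,r)$ converges, nor how $c$ and $C$ behave as
$\beta\downarrow\beta_c$.

\noindent$\blacktriangleright$ \textit{Finite-range models.} This problem,
raised in~\cite{CDIV}, is not settled here. We rely on the fact that the
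interface cuts the box into regions with exactly free or wired boundary
conditions.

\subsection{Notations}

Points of $\Z^2$ are called \emph{sites}, and points of
$(\Z^2)^*=(\frac12,\frac12)+\Z^2$ are called \emph{faces}. Distances and
diameters are taken in the supremum norm. Let $Q_n=[-n,n]^2$ and
$\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$. Let $E_n$ be the set of
edges with an endpoint in $\Lambda_{n-1}$. A bond configuration $\omega$ has
$|\omega|$ open edges, $k(\omega)$ clusters, and dual $\omega^*$. The positive
constants $c,C$ depend only on $q$ and $\beta$, and may change from line to
line. We refer to~\cite{Gri} for the basic properties of the random-cluster
model.

\section{From the Potts model to its interface}

Set $u=e^\beta-1=p/(1-p)$ and $u_*=q/u$. We treat two cases together:
\[
\text{(N)}\quad u>\sqrt q,\ q\ge2\text{ an integer};\qquad\qquad
\text{(C)}\quad u=u_*=\sqrt q,\ q>4 .
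\]
In case (C), $q$ is an integer only when spins are mentioned.

\subsection{Coupling with the random-cluster model}

The wired measure on $\{0,1\}^{E_n}$ is
$\phi_n^\ww(\omega)\propto u^{|\omega|}q^{k_0(\omega)}$, where $k_0$ counts the
clusters that avoid $\partial\Lambda_n$. A \emph{box measure} of size $n$ is a
probability measure $\mu\propto F\phi^\ww_n$, with $F$ of one of two forms.
\begin{itemize}
\item Given a coloring $\sigma$ of $\partial\Lambda_n$, $F$ is the indicator
that no two boundary sites of different colors are connected. Giving boundary
clusters their color, and the other clusters independent uniform colors,
produces $\PP^\sigma_{\Lambda_{n-1}}$.
\item In case (C), given a partition $\xi$ of $\partial\Lambda_n$, $F=q^{k_\xi}$.
Here $k_\xi$ counts the clusters meeting $\partial\Lambda_n$, after the sites in
each class of $\xi$ have been identified.
\end{itemize}
By the Markov property and convexity, it suffices to prove the upper bounds for
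box measures and their colorings. We shall use three facts.
\begin{itemize}
\item[B1.] $F$ depends only on which boundary sites are connected to each other.
\item[B2.] $\mu\le e^{Cn}\phi_n^\ww$. Indeed, in the first form $F=1$ when all
edges touching $\partial\Lambda_n$ are closed, and in the second form
$1\le F\le q^{8n}$.
\item[B3.] If $y\in\Z^2$ and $y+Q_k\subset Q_n$, the marginal of $\mu$ on
$y+E_k$ is a mixture of translated box measures of size $k$. To see this,
condition on the spins of $y+\partial\Lambda_k$ (first form), or on the edges
outside $y+E_k$ (second form).
\end{itemize}

For a finite set $V$ of sites, or of faces, let
$\rho_V(\omega)=u_*^{|\omega|}q^{k(\omega)}/Z(V)$ be the free measure on the
graph induced by $V$. It increases with $V$ to a limit $\rho$. The measure
$\rho$ is dual to $\phi^\ww$, and equals $\phi^\ff$ in case (C). Under $\rho_V$,
given the clusters that meet some set, the rest of the configuration is free on
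the remaining vertices. Our main input is
\begin{equation}\label{eq:decay}
\rho(0\leftrightarrow\partial\Lambda_\ell)\le e^{-c\ell}\qquad(\ell\ge1).
\end{equation}
It is proved in~\cite{BD} for (N) and in~\cite{DGHMT} for (C). In case (N) the
same bound holds for the wired measure on $\Lambda_\ell$ with edge weight
$u_*$~\cite[Theorem~1.2]{DRT}. The following consequence of~\eqref{eq:decay} is
standard; compare~\cite{Ale}.

\begin{lemma}\label{lem:relax}
Let $U\supset\Lambda_d$ be finite and $d\ge2r$. Then
$\|\PP^{(i)}_U-\PP^{(i)}\|_r\le Ce^{-cd}$ for $1\le i\le q$. In case (C) the
same holds for $i=0$, and for the free and wired random-cluster measures on $U$.
\end{lemma}

\begin{proof}
In the free case, couple $\rho_U$ and $\rho$ increasingly, and reveal the
clusters of the larger configuration that meet the complement of
$\Lambda_{d-1}$. Both configurations are free on the unrevealed sites, so edges
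and colors can be taken to agree there. By~\eqref{eq:decay}, these sites include
$\Lambda_{d/2}$ with probability at least $1-Ce^{-cd}$.

In the wired case, do the same with the dual configurations. With probability at
least $1-Ce^{-cd}$, this gives a circuit around $\Lambda_{d/2}$ that is open in
both samples and inside which they agree. The circuit has color $i$ in both,
unless a dual circuit surrounds $\Lambda_{d/2}$ in the infinite-volume sample.
That event has probability at most $Ce^{-cd}$.
\end{proof}

\subsection{Wires and the interface}

To each configuration $\omega$ we associate a subgraph of a square lattice $\W$,
called its \emph{wires}.

In case (N), $\W=(\Z^2)^*$, and the wires consist of all faces and all dual-open
edges.

In case (C), $\W=(\frac14+\frac12\Z)^2$. Its vertices are the midpoints between
a site and an adjacent face. The \emph{tile} of an edge $e$ of $\Z^2$ is the
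elementary square of $\W$ centered at the midpoint of $e$. Each edge of $\W$ is
a side of exactly one tile. The wires in the tile of $e$ are the two sides
parallel to $e$ if $e$ is open, and the two other sides if $e$ is closed. They
form the usual loop representation. Orient $\W$ so that sites lie on the left of
its edges and faces on the right. Consecutive rows then have opposite
directions, as do consecutive columns, and this orientation is invariant under
$\Z^2$. At each vertex the two incoming edges belong to one tile and the two
outgoing edges to another. Hence vertex-disjoint directed paths never use two
adjacent sides of a tile, and any family of such paths is part of the wires of
some configuration.

Subgraphs of $\W$ are viewed as closed subsets of the plane. The boundary of a
square with integer corners meets $\W$ only at midpoints of edges.

\begin{definition}
Let $D$ be a square with integer corners, or the closed annulus between two such
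squares. A \emph{filling} of $D$ is the intersection $\gamma$ of $D$ with a
subgraph of $\W$, such that every component of $\gamma$ meets $\partial D$. In
case (C), every component must be a directed path with both ends on
$\partial D$. The \emph{trace} of $\gamma$ is $\gamma\cap\partial D$, and
$\pi(\gamma)$ is its partition according to the components of $\gamma$. We write
$|\gamma|$ for the number of vertices of $\gamma$ and $\|\gamma\|$ for its total
length.
\end{definition}

Given $\omega\in\{0,1\}^{E_n}$, declare the edges along $\partial Q_n$ closed,
and intersect the wires with $Q_n$. The \emph{interface} $\Gamma$ is the union
of the resulting components that meet $\partial Q_n$. Its possible values are
exactly the fillings of $Q_n$ whose trace is all of $\W\cap\partial Q_n$. Two
boundary sites are connected if and only if no component of $\Gamma$ separates
them. By B1, $F$ is therefore a function of $\pi(\Gamma)$.

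To such a filling $\gamma$ we attach a set $V^\ff$ of sites and a set $V^\ww$ of
faces. In case (N), $V^\ff=\varnothing$, and $V^\ww$ is the set of faces of
$Q_n$ not in $\gamma$. In case (C), the paths of $\gamma$ cut $Q_n$ into
regions, which we label $\ww$ or $\ff$ so that the label changes across each
path. Exactly two paths end between consecutive boundary sites, so we can give
all these sites the label $\ww$. Every path then has $\ww$ on its left and $\ff$
on its right. Let $V^\ff$ be the set of sites labeled $\ff$, and $V^\ww$ the set
of faces labeled $\ww$. In both cases, $V^\ff$ contains no boundary site and
$V^\ww$ contains no face adjacent to $\partial Q_n$.

\begin{lemma}\label{lem:law}
Let $\mu$ be a box measure. Given $\Gamma=\gamma$, the restrictions of $\omega$
to $V^\ff$ and of $\omega^*$ to $V^\ww$ are independent, with laws
$\rho_{V^\ff}$ and $\rho_{V^\ww}$. All other edges are determined, and the edges
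leaving $V^\ff$ and the dual edges leaving $V^\ww$ are closed. Moreover,
$|V^\ff|+|V^\ww|$ is an affine function of $|\gamma|$, and
\begin{equation}\label{eq:law}
\mu(\Gamma=\gamma)=G(\pi(\gamma))\,a^{|\gamma|}\,b^{\|\gamma\|}\,
Z(V^\ff)\,Z(V^\ww).
\end{equation}
Here $G\ge0$ depends on $\mu$, while $a,b>0$ depend only on $q$ and $\beta$.
\end{lemma}

\begin{proof}
In case (N), Euler's formula gives
$\phi_n^\ww(\omega)\propto u_*^{|\omega^*|}q^{k(\omega^*)}$, where $\omega^*$
lives on the faces of $Q_n$. Its clusters are the components of $\gamma$ and the
clusters in $V^\ww$. The claims follow, with $a=1$, $b=u_*$ and
$|V^\ww|=4n^2-|\gamma|$.

In case (C), Euler's formula gives $\phi_n^\ww(\omega)$ as a function of
$\pi(\gamma)$ times $\sqrt q$ to the number of closed loops in $Q_n$. An edge is
left undetermined by $\gamma$ exactly when its tile avoids $\gamma$. This means
that its two endpoints and its two faces have the same label, that is, the edge
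lies in $V^\ff$ or its dual lies in $V^\ww$. An edge or dual edge whose
endpoints have different labels is crossed by a wire, and so is closed.

A vertex of $\W$ in $Q_n\setminus\gamma$ lies between a site and a face with the
same label, exactly one of which is in $V^\ff\cup V^\ww$. Hence
$4(|V^\ff|+|V^\ww|)=16n^2-|\gamma|$, and the closed loops are those of the two
configurations on $V^\ff$ and $V^\ww$. A configuration $\zeta$ on a vertex set
$V$ has $2k(\zeta)+|\zeta|-|V|$ loops. Its weight is thus
$q^{-|V|/2}u_*^{|\zeta|}q^{k(\zeta)}$, which gives the claims with $a=q^{1/8}$
and $b=1$.
\end{proof}

\subsection{Reformulation of the problem in terms of the interface}

\begin{theorem}\label{thm:point}
For every box measure $\mu$ of size $n$ and every vertex $z$ of $\W$ in
$Q_{n/10}$,
\[
\mu(z\in\Gamma)\le C/\sqrt n .
\]
\end{theorem}

Sections~\ref{sec:length} to~\ref{sec:fluct} prove this estimate. We first
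deduce the upper bounds from it.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:potts}
and~\ref{thm:fk}]
Let $d\ge0$ be the largest integer with $Q_d\cap\Gamma=\varnothing$. If $d<k$,
then $\Gamma$ contains one of the $O(k)$ vertices of $\W$ next to
$\partial Q_k$. By Theorem~\ref{thm:point},
\begin{equation}\label{eq:d}
\mu(d<k)\le Ck/\sqrt n\qquad(k\ge1),
\end{equation}
the bound being trivial for $k+1>n/10$. Condition on $\Gamma$, and suppose that
$d\ge1$. There are two possibilities.

The first is that $\Lambda_d\subset V^\ff$. By Lemma~\ref{lem:law}, the edges
and spins in $V^\ff$ then follow the free measures. Set $\iota=0$.

The second is that the faces of $Q_d$ lie in one connected component $V$ of
$V^\ww$. Any face outside $V$ and adjacent to $V$ is joined to $\partial Q_n$ by
a dual-open path. Indeed, it belongs to $\Gamma$ in case (N), and it lies along
a path of $\Gamma$ in case (C). This dual path avoids $V$, since the dual edges
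leaving $V$ are closed. So the complement of $V$ is connected, and the boundary
of $V$ is an open circuit. By Lemma~\ref{lem:law} and duality, the edges inside
this circuit follow the wired measure, independently of those outside. Let
$\iota\in\{1,\dots,q\}$ be the color of the circuit. Given $\iota$, the spins
inside follow $\PP_U^{(\iota)}$ for a set $U\supset\Lambda_{d-1}$.

Set $\iota=1$ when $d=0$, and let $\alpha$ be the law of $\iota$. It does not
depend on $r$, and $\alpha_0=0$ in case (N). By Lemma~\ref{lem:relax}
and~\eqref{eq:d},
\[
\Bigl\|\PP^\sigma_{\Lambda_{n-1}}-\sum_i\alpha_i\PP^{(i)}\Bigr\|_r
\le\mu(d\le2r)+C\mu[e^{-cd}]\le Cr/\sqrt n .
\]
For Theorem~\ref{thm:fk}, use the same argument without the colors.
\end{proof}

\section{Macroscopic length of the interface}\label{sec:length}

\begin{proposition}\label{prop:length}
There exists $L$ such that every box measure of size $n$ satisfies
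\begin{equation}\label{eq:length}
\mu(|\Gamma|>Ln)\le e^{-n}.
\end{equation}
Moreover, whenever $y\in\Z^2$, $k\ge1$ and $y+Q_k\subset Q_n$,
\begin{equation}\label{eq:local}
\mu\bigl[\,|\Gamma\cap(y+Q_k)|\,\bigr]\le Ck .
\end{equation}
\end{proposition}

\subsection{Reduction to a Peierls estimate}

Fix an integer $k$. A \emph{block} is a square $kx+[0,k]^2$ with $x\in\Z^2$. Its
\emph{cell} is the concentric square of side $3k$. The blocks fall into nine
classes according to $x$ modulo $3$, and the cells of one class tile the plane.
A block is \emph{inner} if its cell lies in the interior of $Q_n$. It is
\emph{bad} if:
\begin{itemize}
\item in case (N), a dual-open path in the cell joins the block to a face
adjacent to the boundary of the cell;
\item in case (C), the block is met by a path of wires in the cell with both
ends on the boundary of the cell.
\end{itemize}
Every inner block met by $\Gamma$ is bad.

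\begin{lemma}\label{lem:peierls}
For every $\ep>0$ there exists $k$ such that, for all $n$ and every set $S$ of
inner blocks of one class,
\[
\phi_n^\ww(\text{all blocks of $S$ are bad})\le e^{Cn}\ep^{|S|}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
Let $S$ be the set of blocks meeting the connected set $\Gamma\cup\partial Q_n$.
It is connected, diagonal adjacency being allowed, and it contains a fixed
block. So it has at most $C_1^m$ possible values of cardinality $m$, with $C_1$
absolute. At most $C_2n$ of its blocks are not inner. One class therefore
contains at least $(m-C_2n)/9$ inner blocks of $S$, all of them bad.

Choose $\ep$ with $C_1\ep^{1/9}\le e^{-1}$, and take $k$ from
Lemma~\ref{lem:peierls}. By B2, $\mu(|S|\ge m)\le e^{Cn-m}$. Since
$|\Gamma|\le4k^2|S|$, this proves~\eqref{eq:length}.

As $|\Gamma|\le16n^2$, it follows that $\mu[|\Gamma|]\le Cn$. Finally, any
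vertex of $\Gamma$ in a smaller square belongs to the interface of that square,
defined from the edges inside it. So~\eqref{eq:local} follows from B3.
\end{proof}

In case (N), Lemma~\ref{lem:peierls} is immediate. Given all edges except those
inside its cell, a block is bad with probability at most $Ck^2e^{-ck}$, by the
wired version of~\eqref{eq:decay}. In case (C) there is no such bound, since a
boundary condition can force an interface through the cell. We use reflections
instead.

\subsection{The Peierls estimate at the transition point}

\begin{proof}[Proof of Lemma~\ref{lem:peierls} in case (C)]
Consider a torus of side $T=3kN$, with $N$ even and large, tiled by $N^2$ cells
of the given class. Give a bond configuration the weight $\sqrt q$ per
contractible loop and $2$ per non-contractible loop. Call the resulting
probability measure $\nu$.

\smallskip\noindent\textsc{Step 1:} \emph{comparison.}
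Let $Q$ be a square of side $s\le T$ with integer corners. Only $O(s)$ loops
come within distance $1$ of $\partial Q$. Hence the $\nu$-law of the edges
inside $Q$ has a density between $e^{-Cs}$ and $e^{Cs}$ with respect to the
wired measure on $Q$. In particular $\phi_n^\ww\le e^{Cn}\nu$ on $E_n$, and it
suffices to prove the bound $\ep^{|S|}$ for $\nu$, with $N$ as large as we wish.

Now take for $Q$ the torus cut open along two lines of the cell grid. The
$\nu$-laws of $\omega$ on the set $V$ of interior sites of $Q$, and of
$\omega^*$ on the set $V$ of faces of $Q$, are each at most $e^{CT}\rho_V$.

\smallskip\noindent\textsc{Step 2:} \emph{reflection positivity.}
Following Baxter, Kelland and Wu~\cite{BKW}, choose $\lambda>0$ with
$e^\lambda+e^{-\lambda}=\sqrt q$. Let each loop carry either of its two
orientations. Assign the weight $e^{\lambda/4}$ to each left turn and
$e^{-\lambda/4}$ to each right turn. The net number of left turns is $\pm4$ for
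a contractible loop and $0$ for a non-contractible one. Summing over
orientations thus gives back $\nu$.

Let $\vartheta$ be the reflection in a pair of opposite lines of the cell grid.
Condition on the wires that cross these lines and on their directions. This
determines the edges on the lines, and makes the two halves independent.
Composing $\vartheta$ with the reversal of all loops preserves the weights and
the conditioning, and exchanges the halves. Hence $\nu$ is
$\vartheta$-invariant, and $\nu[g\cdot g\circ\vartheta]\ge0$ for every real
function $g$ of the edges in one closed half.

The chessboard estimate (\cite{FILS}, \cite[Theorem~5.8]{Bis}) therefore
applies. It states that, for events $H_t$ depending on distinct closed cells
$t$,
\begin{equation}\label{eq:chess}
\nu\Bigl(\bigcap_tH_t\Bigr)\le\prod_t\nu(\overline{H_t})^{1/N^2},
\end{equation}
where $\overline H$ is the intersection of the $N^2$ copies of $H$ obtained by
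successive reflections.

The event that a block is bad is a union of at most $(24k)^2$ events
$H_{x,y}$. Here $H_{x,y}$ prescribes the two endpoints $x,y$ of the path on the
boundary of the cell. By~\eqref{eq:chess}, it is enough to show that
\begin{equation}\label{eq:dissem}
\nu(\overline{H_{x,y}})\le e^{-ckN^2}
\end{equation}
for large $k$ and then large $N$, with $c$ independent of $k$.

\smallskip\noindent\textsc{Step 3:} \emph{reflections create many large
clusters.}
For a configuration on a vertex set $V$, let $X$ be the sum of the diameters of
the clusters of diameter at least $k$. We claim that, on $\overline{H_{x,y}}$,
one of the two configurations at the end of Step~1 has $X\ge kN^2/16$. The
endpoints being prescribed, the paths of neighboring cells join up.

Suppose that $x$ and $y$ are on the same side of the cell, or on adjacent sides.
The paths then close into loops, each occupying two or four cells. Each loop
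meets two blocks at distance at least $2k$. At least $N^2/8$ of these loops
avoid the cells along the cut. Each is the outer boundary of a primal or a dual
cluster of diameter at least $k$, and different loops give different clusters.
At least half of these clusters are of the same kind, which proves the claim.

Suppose instead that $x$ and $y$ are on opposite sides, say left and right. Each
row of cells then contains a loop winding around the torus. Discard the cells
along the cut. In each remaining row, the sites along the loop form an open path
of diameter at least $kN$. The paths in rows $i$ and $i+2$ are separated in $Q$
by the loop of row $i+1$. This gives at least $N/3$ distinct clusters, and the
claim follows again.

\smallskip\noindent\textsc{Step 4:} \emph{their cost.}
Let $\mathcal C$ be the cluster of the origin. By~\eqref{eq:decay}, there is
$\theta>0$ such that
\[
\rho\bigl[\exp(\theta\diam(\mathcal C)\mathbf 1_{\diam(\mathcal C)\ge k})\bigr]
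\le1+Ce^{-\theta k}.
\]
Under $\rho_V$, reveal the clusters one at a time. Given the previous ones, each
is stochastically dominated by a translate of $\mathcal C$. Hence
$\rho_V[e^{\theta X}]\le(1+Ce^{-\theta k})^{|V|}$. With Steps~1 and~3, this
yields
\[
\nu(\overline{H_{x,y}})\le
2\exp\bigl(CkN+Ck^2N^2e^{-\theta k}-\theta kN^2/16\bigr),
\]
which implies~\eqref{eq:dissem}.
\end{proof}

\section{Local structure of the interface}

\subsection{Decorations}

Let $\mathcal B$ be the family of squares $B=x+Q_\ell$, where $x$ is a site or a
face and $\ell=\ell(B)\ge1$ is an integer.

\begin{lemma}\label{lem:potential}
After a change of $G$ and $a$, formula~\eqref{eq:law} can be written as
\[
\mu(\Gamma=\gamma)=G(\pi(\gamma))\,a^{|\gamma|}\,b^{\|\gamma\|}
\exp\Bigl(\sum_{B\in\mathcal B}\Phi_B(\gamma)\Bigr),
\]
where
\begin{equation}\label{eq:Phi}
0\le\Phi_B(\gamma)\le Ce^{-c\ell(B)}\,|\gamma\cap B| .
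\end{equation}
The function $\Phi_B$ depends only on $\gamma\cap B$. For squares in the
interior of $Q_n$, it is unchanged when $B$ and $\gamma\cap B$ are translated by
the same vector of $\Z^2$.
\end{lemma}

\begin{proof}
Let $V$ be a set of sites or of faces, ordered lexicographically. For $x\in V$
and $\ell\ge0$, put
\[
W_\ell=\{y\in V:y\le x\}\cap(x+Q_\ell),\qquad
g_\ell(x,V)=\log\frac{q}{\rho_{W_\ell}(x\text{ is isolated})} .
\]
For any finite $W\ni x$ we have
$\rho_W(x\text{ is isolated})=qZ(W\setminus\{x\})/Z(W)$. Adding the points of a
finite $V$ one by one gives
$\log Z(V)=\sum_{x\in V}\lim_\ell g_\ell(x,V)$.

Under $\rho_{W_\ell}$, condition on the clusters that meet
$W_\ell\setminus W_{\ell-1}$. By~\eqref{eq:decay} they miss $x$ with probability
at least $1-e^{-c\ell}$, and then $x$ lies in a free subdomain of $W_{\ell-1}$.
By monotonicity,
\[
1-e^{-c\ell}\le
\frac{\rho_{W_\ell}(x\text{ is isolated})}
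{\rho_{W_{\ell-1}}(x\text{ is isolated})}\le1 .
\]
So $\Delta_\ell(x,V)=g_\ell(x,V)-g_{\ell-1}(x,V)$ lies in $[0,Ce^{-c\ell}]$. Let
$\Delta_\ell$ be its value when $V$ is the whole lattice. Since $g_0=\log q$,
\[
\log Z(V)=\Bigl(\log q+\sum_{\ell\ge1}\Delta_\ell\Bigr)|V|
+\sum_{x\in V}\sum_{\ell\ge1}\bigl(\Delta_\ell(x,V)-\Delta_\ell\bigr).
\]
Apply this to $V^\ff$ and $V^\ww$. By Lemma~\ref{lem:law}, the volume terms are
absorbed in $G$ and $a$. For $B=x+Q_\ell$, let
$\Psi_B=\Delta_\ell(x,V)-\Delta_\ell$ if $x$ belongs to $V\in\{V^\ff,V^\ww\}$,
and $\Psi_B=0$ otherwise. Then $|\Psi_B|\le C_0e^{-c\ell}$.

If $\Psi_B\ne0$, then $B$ contains an edge of the lattice of $x$ that leaves
$V$. In case (N), its outer endpoint is a vertex of $\gamma$. In case (C), the
edge is crossed by a wire of $\gamma$, one endpoint of which lies in $B$. So
$\Psi_B=0$ unless $|\gamma\cap B|\ge1$. If $|\gamma\cap B|\ge1$, then
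$\gamma\cap B$ determines $V^\ff\cap B$ and $V^\ww\cap B$. In case (C) this is
because the labels change exactly across $\gamma$, with $\ww$ on the left. Thus
$\Psi_B$ has the required locality and invariance.

Finally, set $\Phi_B=\Psi_B+C_0e^{-c\ell(B)}|\gamma\cap B|$. This
satisfies~\eqref{eq:Phi}. Every vertex of $\W$ lies in the same number of
squares of a given size. The added terms therefore sum to a constant multiple of
$|\gamma|$, which is compensated by changing $a$.
\end{proof}

Given $\Gamma=\gamma$, declare each $B\in\mathcal B$ a \emph{decoration} with
probability $1-e^{-\Phi_B(\gamma)}$, independently. By~\eqref{eq:Phi}, the set
$\mathcal D$ of decorations is almost surely finite. The probability of a pair
$(\gamma,\mathcal D)$ is
\begin{equation}\label{eq:decorated}
G(\pi(\gamma))\,a^{|\gamma|}\,b^{\|\gamma\|}
\prod_{B\in\mathcal D}\bigl(e^{\Phi_B(\gamma)}-1\bigr).
\end{equation}
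Apart from $G$, this weight factorizes across any curve that no decoration
meets.

\subsection{Rerouting in an annulus}

For integers $t\ge10K$ and $v\in\Lambda_1$, let $A(v)$ be the closed annulus
between $\partial Q_t$ and $v+\partial Q_{t-K}$. We call $v$ its \emph{offset}.
The \emph{type} of a filling of $A(v)$ consists of its outer trace, its inner
trace translated by $-v$, and the partition of these points into components.

\begin{lemma}\label{lem:route}
Let $M,M'\ge1$ be integers and $K=6M+1$. There exists $M''\ge M'$, independent
of $t$, with the following property. Suppose that a filling of $A(v)$ has at
most $M$ trace points and at most $M'$ vertices, and stays at distance more than
$2K$ from the corners of $Q_t$. Then, for every $v'\in\Lambda_1$, the annulus
$A(v')$ has a filling of the same type with at most $M''$ vertices.
\end{lemma}

\begin{proof}
Every point of the filling has a coordinate of modulus less than $t-2K$. So the
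filling splits among four straight strips, one along each side. These strips
remain disjoint, and alongside the inner square, when the offset is changed and
they are lengthened by $2$ at both ends. We treat the upper strip.

Call its trace points \emph{lower} if they are on the inner square, and
\emph{upper} otherwise. They are partitioned into at most $M$ classes, and by
planarity this partition is non-crossing. It remains so when the lower points
are shifted by $v'-v$. The new strip has height at least $6M$. Divide it into
three horizontal bands, each containing $M$ disjoint pairs of consecutive rows
of $\W$.

\emph{Lower and upper bands.} For each class with lower points, draw a comb in
the lower band. It consists of a horizontal segment spanning the columns of
these points, with a vertical tooth down to each of them. Give each comb its own
pair of rows, wider combs being higher. Since the partition is non-crossing, two
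combs either have disjoint horizontal projections, or one fits between two
consecutive teeth of the other. So the combs are disjoint.

If the class also has upper points, prolong its leftmost tooth up to the middle
band. This meets no other comb. Otherwise another class would have lower points
on both sides of the tooth, and the two classes would cross. Treat the upper
band symmetrically.

\emph{Middle band.} The prolonged teeth arrive from below in columns
$x_1<\dots<x_s$, and from above in columns $y_1<\dots<y_s$. Since the partition
is non-crossing, $x_i$ and $y_i$ belong to the same class. Join them by going
up, across at a height $h_i$, and up again, using a separate pair of rows for
each $i$. Choose $h_i$ decreasing in $i$ among the indices with $y_i\ge x_i$,
and increasing among the others. Two paths of the same kind are disjoint by this
choice. Two paths of different kinds have disjoint horizontal projections.

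In case (C) every class is a pair, and it is joined by a path with at most one
horizontal segment. The directions of its two columns are compatible, because
they were so for the original directed path and $v'-v\in\Z^2$. One of the two
rows reserved for the horizontal segment has the right direction. So the new
path is directed.

Each class has horizontal extent at most $M'+2$. The number of vertices used is
therefore bounded in terms of $M$ and $M'$.
\end{proof}

\section{Fluctuation theory and proof of Theorem~\ref{thm:point}}
\label{sec:fluct}

We may assume that $n$ is large. The constants $K$ and $M''$ will be fixed in
Lemma~\ref{lem:many}. Let $N=\lfloor n/(10K)\rfloor$. Independently of each
other and of $(\Gamma,\mathcal D)$, choose $o_0$ uniformly in
$\Lambda_{\lfloor n/10\rfloor}$ and $v_1,\dots,v_N$ uniformly in $\Lambda_1$.
Write $\bP$ for the joint law, and define
\[
o_j=o_0+v_1+\dots+v_j,\qquad R_j=o_j+Q_{\lfloor n/2\rfloor-jK}.
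\]
Then
\[
Q_{n/10}\subset R_N\subset\dots\subset R_0\subset Q_{3n/5}.
\]
Let $A_j$ be the closed annulus between $\partial R_{j-1}$ and $\partial R_j$.
It has offset $v_j$, and $\Gamma\cap A_j$ is a filling of it. We compute its
type after translating by $-o_{j-1}$.

\begin{definition}
The annulus $A_j$ is \emph{flexible} if:
\begin{itemize}
\item[{\rm F1.}] no decoration meets $A_j$;
\item[{\rm F2.}] $|\Gamma\cap A_j|\le M''$;
\item[{\rm F3.}] for every offset in $\Lambda_1$, the type of $\Gamma\cap A_j$
is realized by a filling with at most $M''$ vertices.
\end{itemize}
Let $J\subset\{1,\dots,N\}$ be the set of indices of flexible annuli.
\end{definition}

\begin{lemma}\label{lem:many}
One can choose $K$, $M''$ and $\kappa>0$ such that, for $n$ large and every
possible interface $\gamma$ with $|\gamma|\le Ln$,
\[
\bP\bigl(|J|\ge\kappa N/2\bigm|\Gamma=\gamma\bigr)\ge\kappa/2 .
\]
\end{lemma}

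\begin{proof}
Each $o_j$ takes any given value with probability at most $C/n^2$. Hence, for
any point $y$ and any $s\ge0$,
\begin{equation}\label{eq:near}
\bP\bigl(\dist(y,\partial R_j)\le s\bigr)\le C(s+1)/n ,
\end{equation}
with $C$ independent of $K$. Fix $\gamma$ and $j$. Since $\gamma$ has at most
$4Ln$ edges, the expected number of trace points of $\gamma\cap A_j$ is at most
$CL$. Choose $M$ such that this number exceeds $M$ with probability at most
$1/6$, and set $K=6M+1$.

By~\eqref{eq:Phi},
\[
Y_j:=|\gamma\cap A_j|+\sum_{B:\,B\cap A_j\ne\varnothing}\Phi_B(\gamma)
\le C\sum_{y}e^{-c\dist(y,A_j)},
\]
where $y$ runs over the vertices of $\gamma$. By~\eqref{eq:near}, the
expectation of the right-hand side is at most $CKL$. Choose $M'$ such that
$Y_j>M'$ with probability at most $1/6$, and take $M''$ from
Lemma~\ref{lem:route}. The probability that $\gamma$ comes within distance $2K$
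of a corner of $R_{j-1}$ is at most $CK^2L/n$, which is less than $1/6$ for
large $n$.

With probability at least $1/2$, none of these three events occurs. Then F2
holds, and F3 holds by Lemma~\ref{lem:route}. Given the squares, F1 then has
probability at least $e^{-Y_j}\ge e^{-M'}$. So $\bP(j\in J\mid\Gamma=\gamma)\ge
\kappa:=e^{-M'}/2$ for every $j$. The claim follows because $|J|\le N$.
\end{proof}

If $J=\{j_1<\dots<j_m\}$, the flexible annuli separate the plane into $m+1$
closed \emph{rigid parts}. These are the exterior of $R_{j_1-1}$, the regions
between $\partial R_{j_i}$ and $\partial R_{j_{i+1}-1}$, and the square
$R_{j_m}$. A part is reduced to a curve when $j_{i+1}=j_i+1$. By F1, every
decoration lies in the interior of one rigid part.

Let $\mathcal F$ be the $\sigma$-algebra generated by the following data:
\begin{itemize}
\item the set $J$, the point $o_0$, and the offsets $v_j$ for $j\notin J$;
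\item the types of $\Gamma\cap A_j$ for $j\in J$;
\item the portions of $\Gamma$ and $\mathcal D$ in each rigid part. The part
with outer boundary $\partial R_{j_i}$ is translated by $-o_{j_i}$, and the
unbounded part is not translated.
\end{itemize}

\begin{lemma}\label{lem:indep}
Given $\mathcal F$, the offsets $(v_j)_{j\in J}$ are independent, and each takes
every value in $\Lambda_1$ with probability at least $c$. Consequently,
\begin{equation}\label{eq:atom}
\max_y\bP(o_N-o_0=y\mid\mathcal F)\le\frac C{|J|+1}.
\end{equation}
\end{lemma}

\begin{proof}
Fix an atom of $\mathcal F$ of positive probability. For $j\in J$, let
$\Omega_j$ be the set of pairs $(v_j,\gamma_j)$, where $\gamma_j$ is a filling
with offset $v_j$, of the prescribed type, and with at most $M''$ vertices.
Every configuration in the atom determines an element of
$\prod_{j\in J}\Omega_j$, and is determined by it.

Conversely, take any element of this product. The offsets fix all the centers
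$o_j$. Put each rigid part, with its decorations, in the corresponding position,
and insert the fillings $\gamma_j$. The traces match, and the connections
between trace points are unchanged in every rigid part and every flexible
annulus. So each component of the assembled set $\gamma$ reaches $\partial Q_n$.
Thus $\gamma$ is a possible interface, and $\pi(\gamma)$ is unchanged.

The annuli with $j\in J$ still satisfy F1--F3. Any other annulus lies in a rigid
part, together with all decorations that meet it, so it is still not flexible.
The assembled configuration therefore belongs to the same atom. This identifies
the atom with $\prod_{j\in J}\Omega_j$.

Now consider the weight~\eqref{eq:decorated}. The factor $G(\pi(\gamma))$ is
constant on the atom. So is each factor $e^{\Phi_B}-1$, by
Lemma~\ref{lem:potential}, since the decorations that move lie in $R_0$ and move
together with $\gamma\cap B$. The sequence $(o_0,v_1,\dots,v_N)$ is uniformly
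distributed. Hence the conditional law is proportional to
\[
\prod_{j\in J}a^{|\gamma_j|}\,b^{\|\gamma_j\|},
\]
which is a product measure.

The type has at most $4M''$ trace points, and $\gamma_j$ stays within distance
$M''$ of them. So $\Omega_j$ has bounded cardinality, and the weights of its
elements lie between two positive constants. By F3, every offset occurs in
$\Omega_j$. This proves the first assertion.

It follows that each $v_j$, $j\in J$, can be sampled by first deciding, with
probability $9c$, to draw it uniformly from $\Lambda_1$. A sum of $m$
independent uniform vectors has two independent coordinates, each with atoms
$O((m+1)^{-1/2})$. Its atoms are thus at most $C/(m+1)$. Averaging over the
binomial number of uniform draws gives~\eqref{eq:atom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Let $S=o_N-o_0$. By Chebyshev's inequality, there is an integer
$1\le s\le C\sqrt n$ with $\bP(S\notin\Lambda_s)\le\kappa/4$. Let
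$H=\{|J|\ge\kappa N/2\}$. Since $S$ is independent of $\Gamma$,
Lemma~\ref{lem:many} gives
\[
\bP(H,\ S\in\Lambda_s\mid\Gamma=\gamma)\ge\kappa/4
\qquad\text{whenever }|\gamma|\le Ln .
\]
With~\eqref{eq:length}, this yields
\begin{equation}\label{eq:reduce}
\mu(z\in\Gamma)\le e^{-n}+\frac4\kappa\,\bP(z\in\Gamma,\ H,\ S\in\Lambda_s).
\end{equation}

The event $H$ and the set $\Gamma^\circ=(\Gamma\cap R_N)-S$ are
$\mathcal F$-measurable. As $z\in R_N$, we have $z\in\Gamma$ if and only if
$z-S\in\Gamma^\circ$. By~\eqref{eq:atom},
\begin{align*}
\bP(z\in\Gamma,\ H,\ S\in\Lambda_s)
&=\sum_{y\in\Lambda_s}
\bE\bigl[\mathbf 1_H\,\mathbf 1_{z-y\in\Gamma^\circ}\,
\bP(S=y\mid\mathcal F)\bigr]\\
&\le\frac Cn\,\bE\bigl[\,|\Gamma^\circ\cap(z+Q_s)|\,\bigr]
\le\frac Cn\,\bE\bigl[\,|\Gamma\cap(z+S+Q_s)|\,\bigr].
\end{align*}
Here $z+S\in Q_{n/5}$, and $S$ is independent of $\Gamma$. By~\eqref{eq:local},
the last expectation is at most $Cs\le C\sqrt n$. Inserting this
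in~\eqref{eq:reduce} completes the proof.
\end{proof}

\section{Optimality of the error term}

It remains to prove the lower bounds. Let $\nu_m$ be the following measure on
$\Lambda_m$, with a Dobrushin boundary condition.
\begin{itemize}
\item In case (N), it is the Potts measure with color $1$ on the upper half of
the boundary and color $2$ on the lower half. Let $I$ be the connected component
of dual edges separating unequal spins that this boundary condition forces.
\item In case (C), it is the random-cluster measure that is wired on the upper
half of the boundary and free on the lower half. Let $I$ be the path of wires
joining the two points where the boundary condition changes. For integer $q$,
color the wired cluster $1$ and the other clusters uniformly.
\end{itemize}
After diffusive rescaling, $I$ converges to a multiple of the Brownian bridge.
This is \cite[Theorem~E and (1.10)]{CIV} in case (N), and the random-cluster
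theorem of~\cite[Section~1.2]{DGO1} in case (C). We need only the following
consequence: for every $\ep>0$ there exists $A$ such that, for large $m$,
\begin{equation}\label{eq:tight}
\nu_m\bigl(I\subset\mathbb R\times[-A\sqrt m,A\sqrt m]\bigr)\ge1-\ep .
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:potts}
and~\ref{thm:fk}]
Take $m=2n$ and $h=\lceil2A\sqrt m\rceil$. For Theorem~\ref{thm:potts}, let
$f(y)$ be the $\nu_m$-probability that the site $(0,y)$ has color $1$. For
Theorem~\ref{thm:fk}, let it be the probability that the edge from $(0,y)$ to
$(1,y)$ is open.

Given $I$, the region above it has boundary condition $1$, or wired. The region
below it has boundary condition $2$ in case (N), and free in case (C). The upper
phase gives our event a strictly larger probability than the lower phase. For
colors, this is the positivity of the spontaneous magnetization. For edges, it
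holds because $\phi^\ff$ and $\phi^\ww$ are ordered, distinct~\cite{DGHMT}, and
invariant under the lattice symmetries. Fix $\ep$ small enough.
By~\eqref{eq:tight} and Lemma~\ref{lem:relax},
\[
f(h)-f(-h)\ge c\qquad\text{for large }n .
\]

Let $r\le h$. Divide $[-h,h]$ into at most $3h/r$ integer intervals of length at
most $r$. One of them has endpoints $y,y'$ with $|f(y)-f(y')|\ge cr/(3h)$.

On $(0,y)+\Lambda_n$, the measure $\nu_m$ is a mixture of finite-volume
measures. Each is within $\delta(n,r)$, on $(0,y)+\Lambda_r$, of a translation
invariant measure. Hence $|f(y)-f(y')|\le2\delta(n,r)$, and
$\delta(n,r)\ge cr/\sqrt n$.

The range $r>h$ follows because $\delta(n,r)$ is nondecreasing in $r$. The
finitely many remaining values of $n$ are covered by decreasing $c$, because
$\delta(n,1)$ is nonincreasing in $n$ and positive for large $n$.
\end{proof}

\end{document}
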